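# A short proof of the Wang–Zhang theorems on ergodic measures with several zero Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang gave two criteria for a homoclinic class of a $C^1$-generic diffeomorphism to be the support of an ergodic measure with several zero Lyapunov exponents. We prove both at once. The measure is a Baire generic point of a compact convex set, so no inductive construction is needed. The exponents are made equal by the ordinary Franks lemma and a $2\times2$ trace computation. A supplement answers a question of Wang and Zhang.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $d$. Lyapunov exponents are listed with multiplicity as $\chi_1\le\dots\le\chi_d$. The *index* of a hyperbolic periodic orbit is its number of negative exponents. An invariant splitting $E\oplus F$ with $\dim E=j$ is *$N$-dominated of index $j$* if $|Df^Nu|\ge2|Df^Nv|$ for all unit vectors $v\in E$, $u\in F$ at the same point. It is *dominated* if this holds for some $N$.

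**Theorem 1.** *There is a residual set $\mathcal R\subset\mathrm{Diff}^1(M)$ with the following property. Let $H$ be a homoclinic class of $f\in\mathcal R$, and let $0\le i<i+k\le d$. Assume that*

* *(a) $H$ has no dominated splitting of index $j$ for $i<j<i+k$;*
* *(b) $H$ contains periodic orbits $P,Q$ with $\chi_{i+1}(P)>0$ and $\chi_{i+1}(Q)+\dots+\chi_{i+k}(Q)<0$.*

*Then there is an ergodic measure $\nu$ with support $H$ and $\chi_{i+1}(\nu)=\dots=\chi_{i+k}(\nu)=0$.*

This contains both main theorems of Wang and Zhang [WZ]. Their Theorem A is the case where $P$ and $Q$ have indices $i$ and $i+k$.

In their Theorem B, $H$ has a dominated splitting $E\oplus F\oplus G$ in which $F$ has no finer dominated splitting, $P$ has index $\dim E$, and $Q$ contracts volume along $F$. Take $i=\dim E$ and $k=\dim F$. The exponents along $F$ are then $\chi_{i+1},\dots,\chi_{i+k}$, which gives (b). Condition (a) holds because dominated splittings over the same set are nested.

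### Previous results

The case $k=1$ is due to Díaz–Gorodetski [DG] and, with full support, to Bonatti–Díaz–Gorodetski [BDG] and Cheng–Crovisier–Gan–Wang–Yang [CCGWY]. These papers and [WZ] use the periodic approximation method of Gorodetski–Ilyashenko–Kleptsyn–Nalsky [GIKN].

By the same method, Díaz–Gelfert–Wang–Yang [DGWY] recently realized every vector in the interior of the periodic Lyapunov spectrum of $H$ by a fully supported ergodic measure. A vector with two equal coordinates is never interior, so this does not cover $k\ge2$. For $k\ge2$, the proof in [WZ] is the only one I know.

### What is new

The main contribution is the proof, which replaces each of the three main steps of [WZ].

| Step | In [WZ] | Here |
|---|---|---|
| Obtaining the measure | An inductive sequence of good approximations for each theorem, and the criterion of [GIKN, BDG] | One Baire argument (Lemma 3) |
| Mixing two periodic orbits | The transition theorem of [BDPR], with estimates on the visiting times | Closing a cycle and taking a limit (§5.1) |
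| Making exponents equal | The Bochi–Bonatti theorem [BB] and Gourmelon's Franks lemma [Go] | The ordinary Franks lemma along a homoclinic orbit, and a $2\times2$ trace (§5.2) |

Apart from textbook hyperbolic and ergodic theory, the proof of Theorem 1 uses only the standard facts in §2. Versions of these are also used in [WZ]. Section 6, which is not needed for Theorem 1, adds [BB] and [Go] to the method and answers Question 4 of [WZ].

### Sources of ideas

Baire arguments for invariant measures appear in Sigmund [S], in [ABC] for homoclinic classes, and in [DHT] for level sets. Convexity was known separately for periodic measures [ABC, Theorem 3.10] and for their exponents [ABCDW, Corollary 2]. We prove the joint version that we need. Extending a splitting along a homoclinic orbit is a standard device, used for instance in [CCGWY].

Step 1 of §5.2 is Mañé's exchange of directions, as in Bochi–Viana [BV]; compare [W]. The idea that lack of domination forces equal exponents at points of continuity is also due to Mañé, Bochi and Viana. Merging two eigenvalues by a small rotation appears in [BDP].

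## 2. Standard facts

Let $\mathcal M$ be the space of Borel probability measures on $M$, with the weak\* topology. For an $f$-invariant $\mu\in\mathcal M$, put $L_0=0$ and
$$L_m(\mu)=\inf_n\frac1n\int\log\|\wedge^mDf^n\|\,d\mu,\qquad \chi_j=L_{d-j+1}-L_{d-j}.$$
By subadditivity the infimum is a limit. Hence $L_m$ is upper semicontinuous and affine. For ergodic $\mu$, the vector $\chi(\mu)=(\chi_1(\mu),\dots,\chi_d(\mu))$ lists the Lyapunov exponents.

For a periodic orbit $O$ with invariant probability $\mu_O$, write
$$[O]=(\mu_O,\chi(O))\in\mathcal M\times\mathbb R^d.$$
Call $O$ *simple* if its $d$ exponents are distinct and nonzero. The continuation of a hyperbolic orbit $O$ for a nearby diffeomorphism $g$ is denoted $O_g$.

**Franks' lemma** [F]. For each neighbourhood $\mathcal U$ of $f$ there is $\varepsilon>0$ with the following property. Any $\varepsilon$-perturbation of $Df$ over a finite set is the derivative there of some $g\in\mathcal U$. Moreover, $g=f$ on that set and outside any prescribed neighbourhood of it.

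**Domination** [BDV, Appendix B], [HPS]. A dominated splitting extends to the closure of the set. Over a compact set $\Lambda$, it persists for nearby diffeomorphisms on their invariant sets near $\Lambda$. The bundles depend continuously on the point and the diffeomorphism. If the first bundle is uniformly contracted, it is tangent to local strong stable manifolds. These have uniform size and depend continuously, in the $C^1$ topology, on the point and the diffeomorphism. The same holds for strong unstable manifolds.

**Generic properties.** There is a residual set $\mathcal G\subset\mathrm{Diff}^1(M)$ such that the following hold for every $f\in\mathcal G$, every homoclinic class $H$ of $f$, and all periodic orbits $A,B\subset H$.

* **(G1)** Every periodic orbit of $f$ is hyperbolic, and its homoclinic class is its chain recurrence class (Kupka–Smale and [BC]).
* **(G2)** For all $g\in\mathcal G$ near $f$, the orbits $A_g$ and $B_g$ lie in one homoclinic class. If $A$ and $B$ have the same index, they are homoclinically related [ABCDW, Lemma 2.1], [BDG, §3.1].
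* **(G3)** There are $g$ arbitrarily near $f$ for which $W^u(A_g)\cap W^s(B_g)$ and $W^u(B_g)\cap W^s(A_g)$ are both nonempty (Hayashi's connecting lemma; see [ABCDW, §2]).
* **(G4)** If $H$ is not a single orbit, then for each $\varepsilon>0$ the simple orbits $O\subset H$ with $|\chi(O)-\chi(A)|<\varepsilon$ have dense union in $H$ (see [ABCDW, Proposition 2.3] and, for this form, [CCGWY, §2.4]).

From now on $H$ is not a single orbit, so all its periodic orbits are saddles.

## 3. Proof of Theorem 1

Define the compact set
$$K=\overline{\{[O]: O\subset H\text{ is a simple periodic orbit}\}}\subset\mathcal M\times\mathbb R^d.$$
If $(\mu,\lambda)\in K$, then $\mu$ is invariant and carried by $H$, but $\lambda$ need not equal $\chi(\mu)$. For $1\le j<d$, let $\sigma_j$ be the map that replaces $\lambda_j$ and $\lambda_{j+1}$ by their mean and leaves $\mu$ and the other coordinates unchanged.

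**Proposition 2.** *For $f$ in a residual set $\mathcal R\subset\mathcal G$ and every such $H$:*

* **(K1)** *$K$ is convex.*
* **(K2)** *If $H$ has no dominated splitting of index $j$, and $z=(\mu,\lambda)\in K$ has $\lambda_j>0$, then $\sigma_jz\in K$.*

We prove this in §§4–5. First we deduce the theorem.

Call $\lambda_{i+1},\dots,\lambda_{i+k}$ the *central* coordinates of $\lambda$, and let $\ell(\lambda)$ be their sum. Write $\ell(O)=\ell(\chi(O))$ and
$$Z=\{(\mu,\lambda)\in K:\ell(\lambda)=0\}.$$
By (G4) we may assume that $P$ and $Q$ are simple. The next lemma uses neither (a) nor (K2).

**Lemma 3.** *If $\ell(P)>0>\ell(Q)$, there is an ergodic measure $\nu$ with support $H$ such that*
$$\{\lambda:(\nu,\lambda)\in Z\}=\{\chi(\nu)\}.$$

*Proof.* For a simple orbit $O\subset H$, let $O'=Q$ if $\ell(O)\ge0$, and $O'=P$ otherwise. Put
$$t_O=\frac{|\ell(O)|}{|\ell(O)|+|\ell(O')|}<1,\qquad \hat\mu_O=(1-t_O)\mu_O+t_O\mu_{O'}.$$
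Since $\chi$ is affine and $K$ is convex,
$$(\hat\mu_O,\chi(\hat\mu_O))=(1-t_O)[O]+t_O[O']\in Z.\tag{1}$$
Thus the projection $X$ of $Z$ to $\mathcal M$ is nonempty, compact and convex. We show that a generic $\nu\in X$ has the required properties.

Let $W\subset M$ be an open set meeting $H$. By (G4), some simple orbit $O\subset H$ meets $W$, so $\hat\mu_O(W)>0$. The open set $\{\mu\in X:\mu(W)>0\}$ is therefore dense in $X$, by convexity. Letting $W$ run over a countable base shows that a generic $\nu\in X$ has support $H$.

For $\varphi$ in a countable dense subset of $C(M)$, put
$$V_\varphi(\mu)=\inf_n\int\Big|\frac1n\sum_{r=0}^{n-1}\varphi\circ f^r-\int\varphi\,d\mu\Big|\,d\mu.$$
This function is upper semicontinuous on $X$. By subadditivity and the ergodic theorem, it equals $\int|\varphi^*-\int\varphi\,d\mu|\,d\mu$, where $\varphi^*$ is the limit of the Birkhoff averages. Hence $\mu$ is ergodic if all $V_\varphi(\mu)$ vanish, and
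$$V_\varphi(\hat\mu_O)\le4t_O\|\varphi\|_\infty.\tag{2}$$

A semicontinuous function on $X$ has a residual set of continuity points. So we can choose $\nu\in X$ with support $H$ at which all the functions $V_\varphi|_X$ and $L_m|_X$ are continuous.

Take any $\lambda$ with $(\nu,\lambda)\in Z$, and simple orbits $O_n\subset H$ with $[O_n]\to(\nu,\lambda)$. Then $\ell(O_n)\to0$, so $t_{O_n}\to0$. By (1), the measures $\hat\mu_{O_n}$ converge to $\nu$ *within $X$*, and $\chi(\hat\mu_{O_n})\to\lambda$. Continuity at $\nu$ gives $\chi(\nu)=\lambda$. With (2), it also gives $V_\varphi(\nu)=0$ for all $\varphi$. ∎

For $z=(\mu,\lambda)$, let $\bar z=(\mu,\bar\lambda)$ be obtained by replacing every central coordinate by the mean $\ell(\lambda)/k$.

**Lemma 4.** *Under (a) and (b), if $z\in Z$ then $\bar z\in Z$.*

*Proof.* We first show that $\bar w\in K$ whenever $w\in K$ has positive central coordinates. Apply to $w$ all finite compositions of the maps $\sigma_j$, $i<j<i+k$, and let $\Sigma$ be the closure of the resulting set. Averaging preserves positivity, so $\Sigma\subset K$ by (K2). A point of $\Sigma$ that minimizes the Euclidean norm of $\lambda$ is fixed by all these $\sigma_j$. It is therefore $\bar w$.

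Now put $w_t=(1-t)\overline{[P]}+t\bar z$. We have just shown that $w_0\in K$. Let $t\in[0,1]$ be maximal with $w_t\in K$, and suppose $t<1$. The central coordinates of $w_t$ equal $(1-t)\ell(P)/k>0$. For small $s>0$, the point $w=(1-s)w_t+sz\in K$ still has positive central coordinates. Hence $\bar w=w_{t+s(1-t)}$ lies in $K$, contradicting maximality. So $\bar z=w_1\in K$, and clearly $\bar z\in Z$. ∎

*Proof of Theorem 1.* Let $\nu$ be given by Lemma 3, and put $\lambda=\chi(\nu)$. By Lemma 4, $(\nu,\bar\lambda)\in Z$. Lemma 3 then gives $\chi(\nu)=\bar\lambda$, and the central coordinates of $\bar\lambda$ are zero. ∎

## 4. Preparations for Proposition 2

### 4.1. The residual set

Let $A,B,R$ be hyperbolic periodic orbits of one diffeomorphism. Say that $R$ *lies between $A$ and $B$* if both $W^u(A)\cap W^s(R)$ and $W^u(R)\cap W^s(B)$ contain a point of transverse intersection. This is an open condition.

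**Lemma 5.** *There is a residual set $\mathcal R\subset\mathcal G$ with the following property. Let $f\in\mathcal R$, let $A,B\subset H$ be periodic orbits, and let $g_n\to f$. Suppose that $g_n$ has a simple orbit $R_n$ between $A_{g_n}$ and $B_{g_n}$, and that $[R_n]\to z$. Then $z\in K$.*

*Proof.* By second countability, countably many continuation maps $g\mapsto p_g$, each defined on an open set $\mathcal U$, account for all hyperbolic periodic points of all diffeomorphisms. Fix one such map and a set $V$ in a countable base of $\mathcal M\times\mathbb R^d$. Let $\mathcal O$ be the set of $g\in\mathcal U\cap\mathcal G$ for which the homoclinic class of $p_g$ contains a simple orbit $R$ with $[R]\in V$. By (G2), $\mathcal O$ is open in $\mathcal G$. Define $\mathcal R$ by removing from $\mathcal G$ the relative boundaries of these countably many open sets.

In the situation of the lemma, choose a continuation map with $p_f\in A$ and any basic set $V\ni z$. The hypotheses on $R_n$ are open, so we may assume $g_n\in\mathcal G$. By (G2), $A_{g_n}$ and $B_{g_n}$ lie in one chain recurrence class for large $n$. This class contains $R_n$, which lies between them. By (G1) it is the homoclinic class of $p_{g_n}$. Thus $g_n\in\mathcal O$ for large $n$, and so $f\in\mathcal O$. Hence $K$ meets every neighbourhood of $z$. ∎

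### 4.2. Flags along a cycle

Let $A$ be a simple saddle orbit of a diffeomorphism $g$, with eigenlines $E_1,\dots,E_d$ ordered by exponent. For $0\le m\le d$, put
$$S_m=E_1\oplus\dots\oplus E_m,\qquad U_m=E_{m+1}\oplus\dots\oplus E_d.$$

The usual cone argument extends $S_m$ to an invariant $m$-dimensional bundle over $W^s(A)$. The space $S_m(x)$ consists of the vectors whose forward growth rate is at most $\chi_m(A)$. Under forward iteration, $S_m(x)$ approaches $S_m|_A$, and every compact set of directions outside $S_m(x)$ approaches $U_m|_A$. Symmetrically, using backward iteration, $U_m$ extends over $W^u(A)$. Note that $S_m(x)$ depends only on the derivatives at $x,gx,\dots$, and $U_m(x)$ only on those at $g^{-1}x,g^{-2}x,\dots$.

A *cycle* is a set
$$\Lambda=A\cup B\cup\mathrm{orb}(x)\cup\mathrm{orb}(y),$$
where $A,B$ are simple saddle orbits of indices $a\le b$, and $x\in W^u(B)\cap W^s(A)$ and $y\in W^u(A)\cap W^s(B)$ are not periodic. We allow a *loop*, where $A=B$ and $x=y$. The cycle is *$m$-transverse* if $S_m\cap U_m=0$ at $x$ and at $y$. This is automatic for $m=0$ and $m=d$.

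The nonperiodic points of $\Lambda$ are isolated in $\Lambda$. So Franks' lemma can be applied at finitely many of them without changing $g$ on $\Lambda$ or near $A\cup B$. Applied at $g^{-1}x$, it gives the following.

> **(P)** For any linear map $T$ of $T_xM$ near the identity, a small perturbation of $g$ replaces each $U_m(x)$ by $TU_m(x)$ and keeps each $S_m(x)$. The same holds at $y$.

**Lemma 6.** *Let $R_n$ be periodic orbits of diffeomorphisms $g_n\to g$. Suppose that $R_n\to\Lambda$ in the Hausdorff distance and that $\mu_{R_n}\to\mu$.*

1. *If $\Lambda$ is $m$-transverse, then $S_m\oplus U_m$ is dominated over $\Lambda$, and $\sum_{r\le m}\chi_r(R_n)\to\sum_{r\le m}\chi_r(\mu)$.*
2. *If $\Lambda$ is $a$-transverse and $b$-transverse, then $S_a$ is uniformly contracted and $U_b$ is uniformly expanded. If moreover the $R_n$ are hyperbolic, then $R_n$ lies between $A_{g_n}$ and $B_{g_n}$ for large $n$.*

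*Proof.* (1) By the convergence properties above, the invariant splitting $S_m\oplus U_m$ is continuous on $\Lambda$. It is dominated on $A\cup B$, and only finitely many points of $\Lambda$ lie outside any given neighbourhood of $A\cup B$. So it is dominated on $\Lambda$. The sum of the first $m$ exponents of $R_n$ is the integral of the logarithm of the Jacobian along the continuation of $S_m$. These integrals converge, by continuity of the bundles.

(2) The bundle $S_a$ is contracted on $A\cup B$, and hence on $\Lambda$ by the same argument. Take points of $R_n$ converging to some $p\in A$. Their $a$-dimensional local strong stable manifolds lie in $W^s(R_n)$ and converge to $W^s_{\rm loc}(p)$. For large $n$ they therefore meet $W^u_{\rm loc}(p_{g_n})$ transversely. The argument for $U_b$ and $B$ is symmetric. ∎

## 5. Proof of Proposition 2

Fix $f$ in the set $\mathcal R$ of Lemma 5.

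### 5.1. Convexity

Let $A\ne B$ be simple orbits in $H$, of indices $a\le b$. Since $K$ is closed, it suffices to show that $(1-t)[A]+t[B]\in K$ for all but finitely many $t\in(0,1)$. So we may assume that $(1-t)\chi(A)+t\chi(B)$ has no zero coordinate. Its coordinates are distinct.

By (G3), some $g$ arbitrarily near $f$ has a cycle $\Lambda$ through $A_g$ and $B_g$. A generic linear map puts two flags in general position. So by (P) we may assume that $\Lambda$ is $m$-transverse for every $m$.

In Hartman–Grobman coordinates at a point of $A_g$, the return map is a product $J_s\times J_u$ of a linear contraction and a linear expansion. Some forward iterate of $x$ has the form $(\xi,0)$, and some backward iterate of $y$ has the form $(0,\eta)$. After $n$ returns, the point $(\xi,J_u^{-n}\eta)$ is mapped to $(J_s^n\xi,\eta)$.

This gives orbit segments from points $x_n\to x$ to points $g^{\alpha_n}x_n\to y$. They follow the forward orbit of $x$ and then the backward orbit of $y$, with error tending to zero. In the same way we get segments passing near $B_g$, from $y_n\to y$ to $g^{\beta_n}y_n\to x$. The lengths $\alpha_n,\beta_n$ can be any large terms of two arithmetic progressions. We choose them so that $\beta_n/(\alpha_n+\beta_n)\to t$.

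Fix disjoint closed balls around $x$ and $y$ containing no other point of $\Lambda$. For large $n$, only the endpoints of the two segments lie in these balls. Cutting off small translations by fixed bump functions gives diffeomorphisms $h_n\to\mathrm{id}$, supported in the balls, with
$$h_n(g^{\alpha_n}x_n)=y_n,\qquad h_n(g^{\beta_n}y_n)=x_n.$$
The two segments now close up into a periodic orbit $R_n$ of $g_n=h_n\circ g$.

We have $R_n\to\Lambda$ and $\mu_{R_n}\to(1-t)\mu_{A_g}+t\mu_{B_g}$. By Lemma 6(1),
$$[R_n]\to(1-t)[A_g]+t[B_g].$$
For $g$ near $f$ and $n$ large, $R_n$ is therefore simple. By Lemma 6(2), it lies between $A_{g_n}$ and $B_{g_n}$. Letting $g\to f$ and applying Lemma 5 proves (K1). ∎

### 5.2. Averaging two exponents

Suppose that $H$ has no dominated splitting of index $j$. Since $\sigma_j$ is continuous, it suffices to prove that $\sigma_j[O]\in K$ for each simple orbit $O\subset H$ with $\chi_j(O)>0$. All the perturbations in Steps 1 and 2 equal $f$ near $O$.

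**Step 1. Some $g$ arbitrarily near $f$ has a loop through $O$ that is not $j$-transverse.**

Fix a small $\varepsilon>0$, put $\delta=\varepsilon\sin\varepsilon$, and take $N$ large in terms of $\varepsilon$. There are a homoclinic point $x\notin O$ of $O$ and unit vectors $u\in U_j(x)$, $v\in S_j(x)$ with
$$|Df^Nu|\le2|Df^Nv|.\tag{3}$$
Indeed, otherwise $S_j\cap U_j=0$ at every homoclinic point, and $S_j\oplus U_j$ is $N$-dominated over the set of these points. This splitting would extend to the closure, which contains $H$ by (G1).

Write $u_r=Df^ru$ and $v_r=Df^rv$. We claim that there are linear maps $T_r$ of $T_{f^rx}M$, for $0\le r\le N$, with $\|T_r-I\|\le\varepsilon$ and
$$T_N\,Df\,T_{N-1}\cdots Df\,T_0\,u\in\mathbb Rv_N.$$
If the lines of $u_r$ and $v_r$ make an angle at most $\varepsilon$ for some $r$, a single rotation at that time suffices.

Otherwise, let $\Pi_r$ be the projection onto $\mathbb Rv_r$ that kills $u_r$ and the orthogonal complement of $\mathrm{span}(u_r,v_r)$. Then $\|\Pi_r\|\le1/\sin\varepsilon$. Take
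$$T_0=I+\varepsilon\langle\cdot,u\rangle v,\qquad T_r=I+\delta\Pi_r\quad(0<r<N).$$
The vector $u$ is carried to $u_N+\varepsilon(1+\delta)^{N-1}v_N$. By (3) and the choice of $N$, this makes an angle less than $\varepsilon$ with $v_N$. A rotation $T_N$ completes the proof of the claim.

Franks' lemma now gives $g$ with $Dg(f^rx)=Df(f^rx)T_r$ for $0\le r\le N$. The spaces $U_j(x)$ and $S_j(f^{N+1}x)$ are unchanged, and $Dg^{N+1}u\in\mathbb Rv_{N+1}$. So $u\in S_j(x)\cap U_j(x)$ for $g$.

**Step 2. The loop can be made $m$-transverse exactly for $m\ne j$.**

Choose bases $(e_m)$ and $(e'_m)$ of $T_xM$ adapted to the two flags of $g$:
$$S_m(x)=\mathrm{span}(e_1,\dots,e_m),\qquad U_m(x)=\mathrm{span}(e'_{m+1},\dots,e'_d).$$
Since $u\in S_j(x)\cap U_j(x)$, we can take both $e_j$ and $e'_{j+1}$ as close to $u$ as we wish. The affine space of linear maps
$$\mathcal A=\{T:Te'_{j+1}=e_j\}$$
then contains maps as close to the identity as we wish. Every $T\in\mathcal A$ satisfies $S_j(x)\cap TU_j(x)\ne0$.

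For $m\ne j$, the polynomial $\det(e_1,\dots,e_m,Te'_{m+1},\dots,Te'_d)$ does not vanish identically on $\mathcal A$. Indeed, it is nonzero at the map with $e'_j\mapsto e_{j+1}$, $e'_{j+1}\mapsto e_j$, and $e'_r\mapsto e_r$ for all other $r$. So all these polynomials are nonzero on a dense subset of $\mathcal A$. Apply (P) with a map $T$ in this subset near the identity, and call the new diffeomorphism $g$ again.

**Step 3. The normalized return maps converge to a nilpotent matrix.**

By Lemma 6, the loop $\Lambda=O\cup\mathrm{orb}(x)$ has a dominated splitting into $d-2$ lines and the plane $S_{j+1}\cap U_{j-1}$. Let $C$ be this plane at $x$. By $(j\pm1)$-transversality, $C\cap S_j(x)$ and $C\cap U_j(x)$ are lines. Both contain $S_j(x)\cap U_j(x)\ne0$, so they are the same line $D$.

The index of $O$ is less than $j$, so $\Lambda$ is a hyperbolic set by Lemma 6(2). The shadowing lemma gives periodic points $x_n\to x$ of $g$, of periods $N_n\to\infty$, whose orbits $R_n$ go once around the loop. That is, they follow the forward orbit of $x$ and then its backward orbit, with error tending to zero. Thus $R_n\to\Lambda$ and $\mu_{R_n}\to\mu_O$. We claim:

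> **(∗)** If $w_n\in T_{x_n}M$ converge to $w\notin S_j(x)$, then every limit direction $w'$ of $Dg^{N_n}w_n$ lies in $U_j(x)$.

To see this, take a closed, forward invariant cone field near $O$ that surrounds $U_j|_O$ and avoids $S_j|_O$. For a large fixed $r_0$, the vector $Dg^{r_0}w$ is in its interior. So for large $n$, the vectors $Dg^rw_n$ stay in the cone field for $r_0\le r\le N_n-r_0$. Hence $Dg^{-r}w'$ is in the cone field for all $r\ge r_0$. The backward iterates of a direction outside $U_j(x)$ approach $S_j|_O$, so $w'\in U_j(x)$. This proves (∗).

Let $C_n\subset T_{x_n}M$ be the continuation of $C$. Identify it with $C$ by isometries tending to the identity, and put $\Phi_n=Dg^{N_n}|_{C_n}$. After passing to a subsequence, $\Phi_n/\|\Phi_n\|$ converges to a map $\Phi$ of norm one. By (∗), $\Phi(C)\subset D$.

Next fix $w'\in C\setminus D$, and let $w$ be a limit point of the unit vectors $\Phi_n^{-1}w'/|\Phi_n^{-1}w'|$. By (∗), $w\in D$. Also $\Phi w\in\mathbb Rw'\cap D=0$. So $\Phi(D)=0$, and in a suitable orthonormal basis
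$$\Phi=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

**Step 4. A small rotation averages the two exponents.**

Let $\rho_\theta$ be the rotation of $C$ by the angle $\theta$. Since $\det\Phi=0$, we have, uniformly in $\theta$,
$$\frac{\operatorname{tr}(\Phi_n\rho_\theta)-3|\det\Phi_n|^{1/2}}{\|\Phi_n\|}\longrightarrow\operatorname{tr}(\Phi\rho_\theta)=\sin\theta.$$
So for large $n$ the left side vanishes at some $\theta_n$, with $\theta_n\to0$. The eigenvalues of $\Phi_n\rho_{\theta_n}$ are then $|\det\Phi_n|^{1/2}$ times the roots of one of the two polynomials $t^2-3t\pm1$. Their moduli are distinct and have bounded ratio.

Extend $\rho_{\theta_n}$ by the identity on the other $d-2$ lines at $x_n$. These extensions tend to the identity, because the splittings converge. By Franks' lemma at $x_n$, there are $g_n\to g$ that keep the orbit $R_n$ and replace $\Phi_n$ by $\Phi_n\rho_{\theta_n}$. The other $d-2$ eigenvalues are unchanged.

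By Lemma 6(1), the exponents along the lines tend to $\chi_m(O)$, for $m\ne j,j+1$. The sum of the two exponents in the plane tends to $\chi_j(O)+\chi_{j+1}(O)>0$. Their difference is nonzero and is at most a constant times $1/N_n$. Hence, as an orbit of $g_n$, $R_n$ is simple for large $n$, and
$$[R_n]\to\sigma_j[O].$$
By Lemma 6(2), $R_n$ lies between $O_{g_n}$ and $O_{g_n}$. Since $g$ is arbitrarily near $f$, Lemma 5 gives $\sigma_j[O]\in K$. This proves (K2). ∎

The proof of Theorem 1 is complete.

## 6. Supplement: a question of Wang and Zhang

**Theorem 7.** *Theorem 1 remains true if (b) is weakened to $\ell(P)>0>\ell(Q)$.*

Question 4 of [WZ] concerns the finest dominated splitting $F_1\oplus\dots\oplus F_r$ of $H$. Suppose that one periodic orbit in $H$ expands volume along $F_a$ and another contracts volume along $F_b$, where $a\le b$. The question is whether, for each $a\le l\le b$, some ergodic measure has only zero exponents along $F_l$.

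Since the exponents are ordered, the first orbit expands volume along $F_l$ and the second contracts it. So Theorem 7 gives a positive answer, with full support.

For this theorem only, we use two further results. An *$\varepsilon$-path* over a periodic orbit $O$ is a continuous path of $\varepsilon$-perturbations of $Df|_O$ that starts at $Df|_O$.

* **Bochi–Bonatti** [BB, Theorem 4.1]. Given $f$ and $\varepsilon>0$, there are $N,n_0$ with the following property. If $O$ has period at least $n_0$ and no $N$-dominated splitting of index $j$, then some $\varepsilon$-path moves $\chi_j$ and $\chi_{j+1}$ monotonically together until they are equal. Their sum and the other exponents stay constant.
* **Gourmelon** [Go]; see [BCF, Theorem 3.5] for this form. Given a neighbourhood $\mathcal U$ of $f$, there is $\varepsilon>0$ with the following property. Suppose that $O$ is homoclinically related to $A\ne O$, and that the return map stays hyperbolic along an $\varepsilon$-path over $O$. Then the endpoint of the path is $Dg|_O$ for some $g\in\mathcal U$ that keeps $O$ and $A$ as homoclinically related orbits.

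*Proof of Theorem 7.* Take $\nu$ from Lemma 3 and put $\lambda=\chi(\nu)$. Choose simple orbits $O_n\subset H$, all of one index $s$, with $[O_n]\to(\nu,\lambda)$. By (G2) they are homoclinically related.

Since $\nu$ has support $H$, we have $O_n\to H$, and the periods tend to infinity. For fixed $N$ and $i<j<i+k$, only finitely many $O_n$ have an $N$-dominated splitting of index $j$. Otherwise such a splitting would extend to $H$, contradicting (a).

Suppose that the central coordinates of $\lambda$ are not all zero. Their sum is zero, so both signs occur. We choose $j$ with $i<j<i+k$ as follows.

* If no central coordinate vanishes, take $j$ with $\lambda_j<0<\lambda_{j+1}$.
* Otherwise $\lambda_j<\lambda_{j+1}$ for at least two values of $j$, and we take one with $j\ne s$. Then $\chi_j(O_n)$ and $\chi_{j+1}(O_n)$ have the same sign.

In both cases there is $c>0$ such that, for all large $n$, these two exponents of $O_n$ can each move a distance $c$ towards the other without meeting and without reaching zero.

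Take Bochi–Bonatti $\varepsilon_n$-paths over $O_n$ with $\varepsilon_n\to0$, and stop them when the exponents have moved by $c$. Gourmelon's theorem gives $g_n\to f$ for which $O_n$ has these new exponents, is simple, and is homoclinically related to $O_1$. By Lemma 5, $(\nu,\lambda')\in Z$, where $\lambda'$ is obtained from $\lambda$ by replacing $(\lambda_j,\lambda_{j+1})$ with $(\lambda_j+c,\lambda_{j+1}-c)$. This contradicts Lemma 3. ∎
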